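\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\MS}{\mathfrak{n}}
\newcommand{\K}{\Bbbk}
\newcommand{\cp}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\link}{link}

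\begin{document}
\title{Betti splitting via quasi-Koszul ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolognini proved that a partition of the minimal generators of a monomial ideal gives a Betti splitting $I=J+K$ if all the components $J\cp{d}$ and $K\cp{d}$ have linear resolutions. We show that it is enough for one row of the Betti table of each component, the row $d+1$, to vanish. This condition says that $J$ and $K$ are quasi-Koszul. It is necessary whenever $I$ is quasi-Koszul, in particular whenever $I$ is componentwise linear. It is also optimal: up to a new variable and a monomial factor, the quasi-Koszul monomial ideals are exactly those that split against all ideals with a linear resolution, and exactly the summands of Betti splittings of componentwise linear ideals. Bolognini asked whether such summands must be componentwise linear. For monomial ideals in $n$ variables generated in degrees at most $e$, this is true if and only if $n\le 2$ or $e\le 3$.
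\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to find the weakest condition on two ideals, taken separately, under which the Betti table of their sum decomposes as in the work of Eliahou and Kervaire \cite{EK} and of Francisco, H\`a and Van Tuyl \cite{FHV}.

Let $R=\K[x_1,\dots,x_n]$, where $\K$ is any field, and let $\M=(x_1,\dots,x_n)$. Divide the minimal generators of a monomial ideal $I$ into two sets, and let $J$ and $K$ be the ideals they generate. The decomposition $I=J+K$ is a \emph{Betti splitting} when
\begin{equation}\label{split}
\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K)\quad\text{for all } i,j.
\end{equation}

By \cite[Theorem 2.3]{FHV}, this holds if $J\cap K$ has no nonzero multigraded Betti number in a position where $J$ or $K$ has one. Bolognini \cite[Theorem 3.3]{Bol} found a criterion not covered by this one: \eqref{split} holds if $J$ and $K$ are componentwise linear. He proved the converse when $I$ has a linear resolution, and asked whether it holds when $I$ is componentwise linear. Nguyen and Vu \cite[Section 4]{NV} carried the theory over to Koszul ideals of local rings and bounded the linearity defect along a Betti splitting. Their bounds give the converse if $J\cap K$ is assumed to be componentwise linear too. Later work includes a topological description of Betti splittings \cite{BF} and a theory of partial splittings of homogeneous ideals \cite{JSV}.

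An ideal $J$ is componentwise linear when, for each $d$, all the rows $d+1,d+2,\dots$ of the Betti table of its component $J\cp{d}$ vanish. In Section 3 we show that only the row $d+1$ matters for splitting. We compute the error in \eqref{split} for two arbitrary homogeneous ideals (Theorem \ref{formula}). It follows that a partition of the generators gives a Betti splitting as soon as
\begin{equation}\label{onerow}
\beta_{i,i+d+1}(J\cp{d})=\beta_{i,i+d+1}(K\cp{d})=0\quad\text{for all } i,d,
\end{equation}
and that \eqref{onerow} is necessary if $I$ satisfies the same condition (Theorem \ref{main}). A multigraded form of this result contains both of the criteria above (Corollary \ref{multi}). We then prove that \eqref{onerow} cannot be weakened (Theorem \ref{optimal}). The reason is that every ideal, after adjoining a variable and multiplying by a power of it, can be completed to a componentwise linear ideal by adding an ideal with a linear resolution.

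The ideals satisfying our one-row condition turn out to be the quasi-Koszul ideals of Green and Mart\'inez-Villa \cite{GM}, or equivalently those for which $\M J\subseteq J$ induces zero on Tor (Proposition \ref{qk}). These two properties were studied, for other purposes, by Conner and Shelton \cite{CS}, Ahangari Maleki \cite{AM} and Amelotte and Briggs \cite{AB}, and they are known to be strictly weaker than componentwise linearity. The idea of deducing a splitting from the inclusion $J\cap K\subseteq \M J\cap\M K$ is that of Bolognini's proof, which rests on a lemma of Nguyen \cite{Ng}.

In Section 4 we turn to Bolognini's question. The answer is negative already for a lexsegment ideal in three variables (Example \ref{lex}). We determine the numbers of variables and the degrees for which it is positive (Theorem \ref{range}), and the largest possible linearity defect of a summand (Proposition \ref{defect}). In Section 5 we characterize the simplicial complexes that occur in Betti splittings of shellable or sequentially Cohen--Macaulay complexes (Theorem \ref{complexes}). Section 6 illustrates Theorem \ref{formula} on three fat points of equal multiplicity, the case at which the recursion of \cite[Section 5]{Bol} stops.

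\section{Preliminaries}
All ideals are homogeneous and proper. We write $\Tor_i(L)$ for $\Tor_i^R(L,\K)$, so that $\beta_{i,j}(L)=\dim_\K\Tor_i(L)_j$. The \emph{row $r$} of $L$ is the sequence $(\beta_{i,i+r}(L))_{i\ge0}$, and $\reg L$ is the index of the last nonzero row. For a monomial ideal $L$, the set of minimal monomial generators is $G(L)$. We refer to \cite{HHbook} for standard facts on stable ideals, polarization, Hochster's formula and Alexander duality.

\begin{definition}
A sum $I=J+K$ of nonzero ideals is \emph{disjoint} if $J\cap K=\M J\cap\M K$. It is a \emph{Betti splitting} if \eqref{split} holds.
\end{definition}

For monomial ideals, the sum is disjoint if and only if no element of $G(J)$ divides or is divisible by an element of $G(K)$, that is, if and only if $G(I)=G(J)\sqcup G(K)$. Every Betti splitting is disjoint (see Theorem \ref{formula}).

The exact sequence $0\to J\cap K\to J\oplus K\to I\to 0$ gives a long exact sequence
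\[
\cdots\to\Tor_i(J\cap K)_j\xrightarrow{\phi_{i,j}}\Tor_i(J)_j\oplus\Tor_i(K)_j\xrightarrow{\psi_{i,j}}\Tor_i(I)_j\to\cdots.
\]
Counting dimensions, as in \cite[Proposition 2.1]{FHV} and \cite[Section 3]{JSV}, we get
\begin{equation}\label{ranks}
\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K)-\rank\phi_{i,j}-\rank\phi_{i-1,j}.
\end{equation}

Let $L\cp{d}$ be the ideal generated by $L_d$, and let $L_{\ge d}=\bigoplus_{r\ge d}L_r$.

\begin{definition}
An ideal $L$ is \emph{componentwise linear} \cite{HH} if every nonzero $L\cp{d}$ has a linear resolution. It is \emph{quasi-Koszul} \cite{GM} if $\Ext_R(L,\K)$ is generated by $\Hom_R(L,\K)$ as a module over $\Ext_R(\K,\K)$.
\end{definition}

We compute Tor with the Koszul complex $(L\otimes_\K\bigwedge R_1,\partial)$. For a subspace $U\subseteq R_r$, let $Z_i(U)$ be the space of cycles of $R\otimes\bigwedge R_1$ lying in $U\otimes\bigwedge^iR_1$. Then
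\begin{equation}\label{koszul}
\Tor_i(L)_{i+r}=Z_i(L_r)\big/\partial\big(L_{r-1}\otimes{\textstyle\bigwedge^{i+1}}R_1\big).
\end{equation}
So the row $r$ of $L$ depends only on $L_{r-1}$ and $L_r$. This gives the following well-known facts.

\begin{lemma}\label{trunc}
Let $L$ be an ideal and $d$ an integer.
\begin{enumerate}
\item[$(i)$] $\beta_{i,i+d}(L\cp{d})=\dim Z_i(L_d)$.
\item[$(ii)$] $L$ and $L_{\ge d}$ have the same row $r$ for every $r\ge d+1$.
\item[$(iii)$] If $\reg L\le d$, then $L\cp{d}=L_{\ge d}$, and this ideal has a linear resolution.
\end{enumerate}
\end{lemma}

Finally, let $\mathbb F$ be the minimal graded free resolution of a finitely generated graded module $M$. Its linear part $\lin\mathbb F$ is the complex in which only the linear entries of the differentials are kept. The \emph{linearity defect} \cite{HI} is $\ld M=\sup\{i:H_i(\lin\mathbb F)\ne0\}$. Clearly $\ld M\le\pd M$. The next result is used only in Proposition \ref{defect}.

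\begin{proposition}[Nguyen and Vu, {\cite[Proposition 4.3]{NV}}, graded version]\label{nv}
Let $0\to M\to P\to N\to0$ be an exact sequence of finitely generated graded $R$-modules. If $\Tor_i(M)\to\Tor_i(P)$ is zero for all $i$, then $\ld P\le\max\{\ld M,\ld N\}$.
\end{proposition}

\section{Results}
For an ideal $L$ we set
\[
T_{i,j}(L)=\Tor_i(L\cp{j-i-1})_j,\qquad \tau_{i,j}(L)=\dim T_{i,j}(L).
\]
Thus the numbers $\tau_{i,i+d+1}(L)$ form the row $d+1$ of $L\cp{d}$. Our key lemma locates this row inside the Betti table of $L$.

\begin{lemma}\label{key}
Let $r=j-i$. The natural map $T_{i,j}(L)\to\Tor_i(L)_j$ is injective. Its image is the image of $\Tor_i(\M L)_j\to\Tor_i(L)_j$, and its cokernel is $Z_i(L_r)/Z_i((\M L)_r)$.
\end{lemma}

\begin{proof}
The ideal $L\cp{r-1}$ equals $L_{r-1}$ in degree $r-1$, and $R_1L_{r-1}=(\M L)_r$ in degree $r$. By \eqref{koszul},
\[
T_{i,j}(L)=Z_i((\M L)_r)\big/\partial\big(L_{r-1}\otimes{\textstyle\bigwedge^{i+1}}R_1\big).
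\]
The denominator is the same as for $\Tor_i(L)_j$, and the numerator is the same as for $\Tor_i(\M L)_j$. All three assertions follow.
\end{proof}

From now on we regard $T_{i,j}(L)$ as a subspace of $\Tor_i(L)_j$. By the lemma it is also the kernel of $\Tor_i(L)_j\to\Tor_i(L/\M L)_j$.

\begin{proposition}\label{qk}
For an ideal $L$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] the row $d+1$ of $L\cp{d}$ vanishes for every $d$;
\item[$(ii)$] $\Tor_i(\M L)\to\Tor_i(L)$ is zero for every $i$;
\item[$(iii)$] $L$ is quasi-Koszul.
\end{enumerate}
If these hold and $L$ is generated in degrees at most $e$, then $\reg L\le e$.
\end{proposition}

\begin{proof}
Conditions $(i)$ and $(ii)$ are equivalent by Lemma \ref{key}. Condition $(ii)$ says that $\Tor_i(L)\to\Tor_i(L/\M L)$ is injective for all $i$, which gives the bound on $\reg L$. Dually, it says that $\Ext_R(L/\M L,\K)\to\Ext_R(L,\K)$ is surjective. The source of this map is the free $\Ext_R(\K,\K)$-module on $\Hom_R(L/\M L,\K)=\Hom_R(L,\K)$, so surjectivity is $(iii)$.
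\end{proof}

In particular, componentwise linear ideals are quasi-Koszul. Condition $(i)$ makes it easy to find many others.

\begin{ex}\label{family}
Let $L$ be generated in degree $d$, with row $d+1$ equal to zero. The nonzero components of $L+\M^{d+1}$ are $L$ and powers of $\M$. So $L+\M^{d+1}$ is quasi-Koszul, and it is componentwise linear only if $L$ has a linear resolution. One ideal of this shape is checked by computer in \cite{AM}.

For instance, $L$ can be any complete intersection of forms of degree $d\ge3$, since its nonzero rows are among the $d+i(d-1)$. It can also be obtained from any ideal generated in a single degree $e$ by the flat substitution $x_\ell\mapsto x_\ell^3$. Then $d=3e$ and $\Tor_i(L)$ lies in rows at least $d+2i$. Hence the lowest component of a quasi-Koszul ideal can have the total Betti numbers of an arbitrary equigenerated ideal.
\end{ex}

Now let $I=J+K$. The map $\psi_{i,j}$ restricts to the natural map
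\[
\theta_{i,j}\colon T_{i,j}(J)\oplus T_{i,j}(K)\longrightarrow T_{i,j}(I).
\]
We set
\[
\kappa_{i,j}=\dim\ker\theta_{i,j},\qquad
\gamma_{i,j}=\beta_{i,j}\big((J\cap K)\cp{j-i}\big)-\beta_{i,j}\big((\M J\cap\M K)\cp{j-i}\big).
\]

\begin{theorem}\label{formula}
Let $J$ and $K$ be arbitrary nonzero ideals, $I=J+K$ and $\varepsilon_{i,j}=\gamma_{i,j}+\kappa_{i,j}$. Then, for all $i$ and $j$,
\[
\beta_{i,j}(I)=\beta_{i,j}(J)+\beta_{i,j}(K)+\beta_{i-1,j}(J\cap K)-\varepsilon_{i,j}-\varepsilon_{i-1,j}.
\]
The numbers $\gamma_{i,j}$ are nonnegative, and they all vanish if and only if the sum is disjoint. Moreover,
\begin{equation}\label{bounds}
\tau_{i,j}(J)+\tau_{i,j}(K)-\tau_{i,j}(I)\ \le\ \kappa_{i,j}\ \le\ \tau_{i,j}(J)+\tau_{i,j}(K).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{ranks}, the formula follows once we show $\rank\phi_{i,j}=\varepsilon_{i,j}$. Let $r=j-i$. Lemma \ref{key} gives a surjection
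\[
\pi\colon\Tor_i(J)_j\oplus\Tor_i(K)_j\longrightarrow\frac{Z_i(J_r)}{Z_i((\M J)_r)}\oplus\frac{Z_i(K_r)}{Z_i((\M K)_r)}
\]
with kernel $T_{i,j}(J)\oplus T_{i,j}(K)$. Since $\im\phi_{i,j}=\ker\psi_{i,j}$, we have $\im\phi_{i,j}\cap\ker\pi=\ker\theta_{i,j}$. On the other hand, $\pi(\im\phi_{i,j})$ is the image of $Z_i((J\cap K)_r)$ under $c\mapsto(c,-c)$. Hence
\[
\pi(\im\phi_{i,j})\cong Z_i((J\cap K)_r)\big/Z_i((\M J\cap\M K)_r),
\]
which has dimension $\gamma_{i,j}$ by Lemma \ref{trunc}$(i)$. Thus $\gamma_{i,j}\ge0$ and $\rank\phi_{i,j}=\kappa_{i,j}+\gamma_{i,j}$.

If the sum is disjoint, every $\gamma_{i,j}$ is zero by definition. The converse holds because $\gamma_{0,j}$ is the dimension of $(J\cap K)_j/(\M J\cap\M K)_j$. Finally, \eqref{bounds} compares the kernel of $\theta_{i,j}$ with its source and its target.
\end{proof}

We can now strengthen \cite[Theorem 3.3]{Bol}, and its partial converse \cite[Proposition 3.1]{Bol}.

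\begin{theorem}\label{main}
Let $I=J+K$ be a disjoint sum, for instance a sum of monomial ideals with $G(I)=G(J)\sqcup G(K)$.
\begin{enumerate}
\item[$(i)$] It is a Betti splitting if and only if the natural map
\[
\Tor_i(J\cp{d})_{i+d+1}\oplus\Tor_i(K\cp{d})_{i+d+1}\longrightarrow\Tor_i(I\cp{d})_{i+d+1}
\]
is injective for all $i$ and $d$.
\item[$(ii)$] If $J$ and $K$ are quasi-Koszul, that is, if \eqref{onerow} holds, then it is a Betti splitting.
\item[$(iii)$] If $I$ is quasi-Koszul, then it is a Betti splitting if and only if $J$ and $K$ are quasi-Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{formula}, a disjoint sum is a Betti splitting exactly when all $\kappa_{i,j}$ vanish. This is $(i)$, and $(ii)$ follows. If $I$ is quasi-Koszul, \eqref{bounds} gives $\kappa_{i,j}=\tau_{i,j}(J)+\tau_{i,j}(K)$, which proves $(iii)$.
\end{proof}

For a monomial ideal $L$ the spaces $T_{i,j}(L)$ are multigraded, and $\tau_{i,\mathbf a}(L)\le\beta_{i,\mathbf a}(L)$ for $\mathbf a\in\mathbb N^n$. So the next statement contains \cite[Theorem 2.3]{FHV} as well as \cite[Theorem 3.3]{Bol}.

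\begin{corollary}\label{multi}
Let $I=J+K$ be a disjoint sum of monomial ideals. If $\tau_{i,\mathbf a}(J)=\tau_{i,\mathbf a}(K)=0$ whenever $\beta_{i,\mathbf a}(J\cap K)\ne0$, then it is a Betti splitting. In particular this is so, with no condition on $K$, if $J$ is quasi-Koszul and $G(J)$ is the set of elements of $G(I)$ divisible by a given variable $x_\ell$.
\end{corollary}

\begin{proof}
Since $J\cap K=\M J\cap\M K$, the image of $\phi_{i,\mathbf a}$ lies in $T_{i,\mathbf a}(J)\oplus T_{i,\mathbf a}(K)$ by Lemma \ref{key}. The hypothesis therefore forces $\phi_{i,\mathbf a}=0$. In the special case, $\beta_{i,\mathbf a}(J\cap K)\ne0$ implies $a_\ell>0$, and then $\beta_{i,\mathbf a}(K)=0$.
\end{proof}

\begin{remark}
Over a noetherian local ring, define $T(L)$ as the image of $\Tor(\M L)\to\Tor(L)$. For a disjoint sum we still have $\ker\psi=\im\phi\subseteq T(J)\oplus T(K)$ and $\psi(T(J)\oplus T(K))\subseteq T(I)$. So parts $(ii)$ and $(iii)$ of Theorem \ref{main} hold for total Betti numbers in the setting of \cite{NV}, with ``$L$ is quasi-Koszul'' replaced by ``$T(L)=0$''.
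\end{remark}

We now show that the hypothesis of Theorem \ref{main}$(ii)$ is the weakest possible. Let $S=R[z]$, with homogeneous maximal ideal $\MS$.

\begin{lemma}\label{extend}
For an ideal $J\subseteq R$ and a monomial $u\in S$ we have $\tau_{i,j+\deg u}(uJS)=\tau_{i,j}(J)$. In particular, $uJS$ is quasi-Koszul if and only if $J$ is.
\end{lemma}

\begin{proof}
Multiplication by $u$ only shifts degrees, so we may take $u=1$. The Koszul complex $JS\otimes\bigwedge S_1$ is the tensor product over $\K$ of $J\otimes\bigwedge R_1$ with the Koszul complex of $\K[z]$. Hence the inclusion $J\otimes\bigwedge R_1\subseteq JS\otimes\bigwedge S_1$ is an isomorphism on homology. The spaces $T(J)$ and $T(JS)$ are the kernels of the maps from this homology to $(J/\M J)\otimes\bigwedge R_1$ and to $(JS/\MS JS)\otimes\bigwedge S_1$. The first target is a subspace of the second, so the kernels agree.
\end{proof}

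\begin{proposition}\label{complete}
Let $J\subseteq R$ be any nonzero ideal and let $N\ge\reg(\M J)$. In $S$, set
\[
J'=z^NJS,\qquad K=(\M JS)\cp{N},\qquad I=J'+K.
\]
Then $K$ has a linear resolution, the sum is disjoint and $I$ is componentwise linear. The sum is a Betti splitting if and only if $J$ is quasi-Koszul.
\end{proposition}

\begin{proof}
Since $\reg(\M JS)=\reg(\M J)\le N$, Lemma \ref{trunc}$(iii)$ shows that $K=(\M JS)_{\ge N}$ and that $K$ has a linear resolution. The ideal $J'$ lies in degrees greater than $N$. Comparing coefficients of the powers of $z$, we get
\[
J'\cap K=z^NJS\cap\M JS=\M J'.
\]
This ideal is contained in $\MS J'$ and in $K_{\ge N+1}=\MS K$, so the sum is disjoint.

Let $d_1,\dots,d_m$ be the degrees of a minimal system of generators of $J$. Then
\[
I/K\cong J'/\M J'\cong\bigoplus_{s=1}^m(S/\M S)(-N-d_s).
\]
For $d<N$ we have $I\cp{d}=0$. For $d\ge N$, let $P$ be the ideal generated by the elements of $I$ of degree at most $d$. It contains $K$, and $P/K$ is the sum of the summands above with $N+d_s\le d$. As $S/\M S$ has regularity $0$, we obtain $\reg P\le d$. By Lemma \ref{trunc}$(iii)$, $I\cp{d}=P\cp{d}$ has a linear resolution.

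The last assertion follows from Theorem \ref{main}$(iii)$ and Lemma \ref{extend}.
\end{proof}

\begin{theorem}\label{optimal}
For a nonzero monomial ideal $J\subseteq R$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] $J$ is quasi-Koszul;
\item[$(ii)$] every disjoint sum $uJS+K$, where $u\in S$ is a monomial and $K\subseteq S$ is a monomial ideal with a linear resolution, is a Betti splitting;
\item[$(iii)$] for some monomial $u\in S$, the ideal $uJS$ is a summand of a Betti splitting of a componentwise linear monomial ideal of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Lemma \ref{extend}, $(i)$ implies $(ii)$ by Theorem \ref{main}$(ii)$, and $(iii)$ implies $(i)$ by Theorem \ref{main}$(iii)$. Applying $(ii)$ to the sum of Proposition \ref{complete}, whose terms are monomial ideals, gives $(iii)$.
\end{proof}

Consider the classes of monomial ideals that contain the ideals with a linear resolution and are closed under adjoining variables and multiplying by monomials. By Theorems \ref{main} and \ref{optimal}, \emph{the quasi-Koszul ideals form the largest such class in which every disjoint sum is a Betti splitting.}

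One might hope to prove Theorem \ref{optimal} with $R$ in place of $S$. That statement is false.

\begin{ex}
Let $n=3$, $v=x_1^4x_2^5x_3^5$ and $v'=x_1^6x_2^4x_3^4$. Let $W$ be the set of the six monomials of degree $13$ that divide $v$ or $v'$. Let $L$ be generated by the other monomials of degree $13$, and put $J=L+\M^{14}$. Then $v,v'\in G(J)$, so every monomial of degree at most $13$ divides an element of $G(J)$.

Put $b=(x_1x_2x_3)^5$. The monomials $b$, $b/x_2$ and $b/x_3$ lie in $L$, while $b/x_1$ and the three monomials $b/(x_kx_\ell)$ with $k<\ell$ do not. So the Koszul complex of $L$ in multidegree $(5,5,5)$ is $0\to\K^2\to\K\to0$. Hence $\beta_{1,15}(L)\ne0$, and $J$ is not quasi-Koszul.

Nevertheless, every disjoint sum $uJ+K$, with $u\in R$ a monomial and $K\subseteq R$ a quasi-Koszul monomial ideal, is a Betti splitting. Suppose $\tau_{i,\mathbf c}(J)\ne0$. By Corollary \ref{multi} it suffices to show that $ux^{\mathbf c}\notin K$. The only nonlinear component of $J$ is $L$, so $\beta_{i,\mathbf c}(L)\ne0$ and $|\mathbf c|=i+14\le16$. Since $\beta_{i,\mathbf c}(\M^{13})=0$, some element of $W$ divides $x^{\mathbf c}$. Thus $c_\ell\ge3$ for all $\ell$.

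Assume that $w\in G(K)$ divides $ux^{\mathbf c}$. If $u$ divides $w$, then $w/u$ lies in $J$ or divides an element of $G(J)$. Otherwise some $x_\ell$ has smaller exponent in $w$ than in $u$. Then $w$ divides $u\cdot x^{\mathbf c}/x_\ell^{c_\ell}$, and the second factor has degree at most $13$. In both cases $w$ divides or is divisible by an element of $G(uJ)$, which contradicts disjointness.
\end{ex}

\section{Betti splitting for componentwise linear ideals}
When $I$ is componentwise linear, the hypothesis of Bolognini's theorem separates into two parts. The row $d+1$ of the components governs the splitting, and the later rows govern $J\cap K$.

\begin{proposition}\label{rows}
Let $I$ be componentwise linear and let $I=J+K$ be a disjoint sum.
\begin{enumerate}
\item[$(i)$] The sum is a Betti splitting if and only if the row $d+1$ of $J\cp{d}$ and of $K\cp{d}$ vanishes for all $d$.
\item[$(ii)$] For all $i$, $d$ and $r\ge d+2$,
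\[
\beta_{i,i+r}\big((J\cap K)\cp{d+1}\big)=\beta_{i,i+r}(J\cp{d})+\beta_{i,i+r}(K\cp{d}).
\]
\end{enumerate}
Consequently $J$ and $K$ are both componentwise linear if and only if the sum is a Betti splitting and $J\cap K$ is componentwise linear.
\end{proposition}

\begin{proof}
Part $(i)$ is a case of Theorem \ref{main}$(iii)$. For $(ii)$, let $P=J\cp{d}\cap K\cp{d}$ and consider
\[
0\to P\to J\cp{d}\oplus K\cp{d}\to I\cp{d}\to0.
\]
Only the row $d$ of $I\cp{d}$ can be nonzero. So the long exact sequence shows that $P$ is generated in degrees at most $d+1$, and that $P$ and $J\cp{d}\oplus K\cp{d}$ have the same row $r$ for $r\ge d+2$. Moreover $P_{d+1}=(\M J\cap\M K)_{d+1}=(J\cap K)_{d+1}$. Hence $(J\cap K)\cp{d+1}=P_{\ge d+1}$, and we conclude by Lemma \ref{trunc}$(ii)$.
\end{proof}

The final assertion also follows from \cite[Section 4]{NV}. Bolognini's question is whether the condition on $J\cap K$ can be dropped from it. The next example shows that it cannot.

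\begin{ex}\label{lex}
In $\K[x_1,x_2,x_3]$ let
\[
K=(x_1^3,\ x_1^2x_2,\ x_1^2x_3,\ x_1x_2^2,\ x_1x_2x_3),\qquad J=(x_1x_3^2,\ x_2^3,\ x_2^2x_3^2).
\]
The sum $I=J+K$ is disjoint. Both $I$ and $K$ are lexsegment ideals, hence stable and componentwise linear. The ideal $J$ has height two and is generated by the maximal minors of
\[
\begin{pmatrix}x_2^2&0&-x_1\\0&x_3^2&-x_2\end{pmatrix}.
\]
By the Hilbert--Burch theorem its resolution is $0\to R(-5)^2\to R(-3)^2\oplus R(-4)$. So $\reg J=4$, and $J\cp{d}$ has a linear resolution for $d\ge4$. The component $J\cp{3}=(x_1x_3^2,x_2^3)$ is a complete intersection, with nonzero rows $3$ and $5$. Thus $J$ is quasi-Koszul but not componentwise linear. By Theorem \ref{main}, $I=J+K$ is a Betti splitting over every field.
\end{ex}

This example is minimal both in the number of variables and in the degree.

\begin{theorem}\label{range}
For positive integers $n$ and $e$ the following are equivalent:
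\begin{enumerate}
\item[$(i)$] whenever $I=J+K$ is a Betti splitting of monomial ideals in $n$ variables, with $I$ componentwise linear and generated in degrees at most $e$, the ideals $J$ and $K$ are componentwise linear;
\item[$(ii)$] $n\le2$ or $e\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $n\ge3$ and $e\ge4$, adjoin variables to Example \ref{lex}. The ideal $I$ remains stable, and the Betti numbers of $I$, $J$, $K$, $J\cap K$ and $J\cp{3}$ do not change. So $(i)$ fails.

Now let $I=J+K$ be as in $(i)$. If $n\le2$, then $\pd I\le1$, and \eqref{split} gives $\pd(J\cap K)=0$. So $J\cap K$ is principal, hence componentwise linear, and Proposition \ref{rows} applies.

Suppose $e\le3$. By symmetry it is enough to treat $J$, which is quasi-Koszul by Theorem \ref{main}$(iii)$. Proposition \ref{qk} gives $\reg J\le3$, so $J\cp{d}$ has a linear resolution for $d\ge3$. The ideal $J\cp{1}$ is generated by variables. It remains to consider $J\cp{2}$, whose polarization is the edge ideal of a graph and has the same graded Betti numbers. By Fr\"oberg's theorem \cite{Fro}, if this ideal has no linear resolution, then the complement of the graph has an induced cycle of some length $\ell\ge4$. Hochster's formula, applied to the vertex set of this cycle, gives $\beta_{\ell-3,\ell}(J\cp{2})\ne0$. This entry is in row $3$, contrary to Proposition \ref{qk}.
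\end{proof}

We can also say exactly how far from componentwise linear a summand can be.

\begin{proposition}\label{defect}
Let $n\ge2$. If $I=J+K$ is a Betti splitting of a componentwise linear ideal in $n$ variables, then $\ld J\le n-2$ and $\ld K\le n-2$. For every $n$ the bound is attained by monomial ideals.
\end{proposition}

\begin{proof}
Componentwise linear ideals have linearity defect zero, by R\"omer's theorem (see \cite[Section 2]{NV}). So Proposition \ref{nv} and \eqref{split} give
\[
\max\{\ld J,\ld K\}\le\ld(J\cap K)\le\pd(J\cap K)\le\pd I-1\le n-2.
\]

For sharpness we may assume $p=n-1\ge2$. The linearity defect is unchanged by adjoining a variable and by shifting degrees. By Proposition \ref{complete}, it is therefore enough to find a quasi-Koszul monomial ideal $Q$ in $p$ variables with $\ld Q=p-1$.

In $\K[x_1,\dots,x_p]$ let
\[
C=(x_1^3,\dots,x_p^3),\qquad L=C_{\ge2p-1},\qquad Q=L+(x_1,\dots,x_p)^{2p}.
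\]
The ideal $L$ is generated in degree $2p-1$. For $0\le i\le p-1$, the space $\Tor_i(C)$ lies in row $2i+3$. By Lemma \ref{trunc}$(ii)$, the only nonzero Betti number of $L$ outside row $2p-1$ is $\beta_{p-1,3p}(L)$, in row $2p+1$. Hence $Q$ is quasi-Koszul by Example \ref{family}, and $\reg Q\le 2p$.

The only monomial of degree at least $2p$ outside $C$ is $(x_1\cdots x_p)^2$, so $Q/L\cong\K(-2p)$. For $i\le p-1$ the outer terms of the exact sequence
\[
\Tor_i(L)_{i+2p}\to\Tor_i(Q)_{i+2p}\to\Tor_i(\K(-2p))_{i+2p}\to\Tor_{i-1}(L)_{i+2p}
\]
vanish, so the middle map is an isomorphism.

Let $\mathbb F$ and $\mathbb G$ be the minimal resolutions of $Q$ and $\K(-2p)$. Let $\mathbb F'\subseteq\mathbb F$ be the subcomplex spanned by the basis elements in row $2p-1$. Then $\lin\mathbb F\cong\mathbb F'\oplus\mathbb F/\mathbb F'$. A homogeneous lifting $\mathbb F\to\mathbb G$ of $Q\to Q/L$ vanishes on $\mathbb F'$ for degree reasons. By the previous paragraph, the induced map $\mathbb F/\mathbb F'\to\mathbb G$ is an isomorphism in homological degrees at most $p-1$. Since $F_p=0$ and $G_p\neq 0$,
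\[
H_{p-1}(\mathbb F/\mathbb F')\cong\ker(G_{p-1}\to G_{p-2})\ne0.
\]
Therefore $\ld Q=p-1$.
\end{proof}

\section{Betti splitting for simplicial complexes}
Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$, with set of facets $\F(\Delta)$. For $F\subseteq[n]$ put $x_{\overline F}=\prod_{\ell\notin F}x_\ell$. The Alexander dual ideal of $\Delta$ is $I_\Delta^*=(x_{\overline F}:F\in\F(\Delta))$. As in \cite{Bol,BF}, a union $\Delta=\Delta_1\cup\Delta_2$ with $\F(\Delta)=\F(\Delta_1)\sqcup\F(\Delta_2)$ is a \emph{Betti splitting} if $I^*_\Delta=I^*_{\Delta_1}+I^*_{\Delta_2}$ is one, all complements being taken in $[n]$. Shellability is meant in the nonpure sense of \cite{BW}. Shellable complexes are sequentially Cohen--Macaulay, and $\Delta$ is sequentially Cohen--Macaulay exactly when $I^*_\Delta$ is componentwise linear \cite[Section 8.2]{HHbook}.

Let $\Delta^{[i]}$ be the subcomplex generated by the $i$-dimensional faces of $\Delta$. If there are none, all its homology is zero by convention.

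\begin{proposition}\label{links}
If $\Delta$ is not the full simplex on $[n]$, then
\[
\tau_{i,j}(I_\Delta^*)=\sum_{F\in\Delta,\ |F|=n-j}\dim\widetilde H_{i-1}\big((\link_\Delta F)^{[i]};\K\big).
\]
Hence $I^*_\Delta$ is quasi-Koszul if and only if
\begin{equation}\label{H}
\widetilde H_{i-1}\big((\link_\Delta F)^{[i]};\K\big)=0\quad\text{for all } F\in\Delta \text{ and } i\ge1.
\end{equation}
\end{proposition}

\begin{proof}
The space $\Tor_i(I^*_\Delta)$ is concentrated in the multidegrees of the monomials $x_{\overline F}$ with $F\in\Delta$. In such a multidegree the Koszul complex has a basis indexed by the faces $G\in\link_\Delta F$, with $G$ in homological degree $|G|$ and with coefficient $x_{\overline{F\cup G}}$. It is the augmented chain complex of the link, shifted by one. The coefficient lies in $\M I^*_\Delta$ exactly when $G$ is not a facet of the link. For $|G|=i$, this means $G\in(\link_\Delta F)^{[i]}$. So, by Lemma \ref{key}, this part of $T_{i,j}(I^*_\Delta)$ is the space of $(i-1)$-cycles of $(\link_\Delta F)^{[i]}$ modulo the boundaries of its $i$-faces. For $i=0$ this space is always zero.
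\end{proof}

For comparison, $\Delta$ is sequentially Cohen--Macaulay if and only if $\widetilde H_r((\link_\Delta F)^{[i]};\K)=0$ for all $F$ and all $r<i$, by \cite{Duv} and Reisner's criterion. Condition \eqref{H} keeps only $r=i-1$.

\begin{theorem}\label{complexes}
For a simplicial complex $\Gamma$ with at least one vertex, the following are equivalent:
\begin{enumerate}
\item[$(i)$] $\Gamma$ satisfies \eqref{H};
\item[$(ii)$] $\Gamma\cup\Sigma$ is a Betti splitting for every pure shellable complex $\Sigma$, possibly with further vertices, such that $\F(\Gamma\cup\Sigma)=\F(\Gamma)\sqcup\F(\Sigma)$;
\item[$(iii)$] $\Gamma$ is one of the two parts of a Betti splitting of a shellable complex;
\item[$(iv)$] $\Gamma$ is one of the two parts of a Betti splitting of a sequentially Cohen--Macaulay complex.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{H} does not depend on the ambient vertex set. So $(i)\Rightarrow(ii)$ and $(iv)\Rightarrow(i)$ follow from Theorem \ref{main} and Proposition \ref{links}, while $(iii)\Rightarrow(iv)$ is clear.

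For $(ii)\Rightarrow(iii)$ we apply the whiskering construction (see \cite{BVT}) to the complex $\Gamma^\circ$ of nonmaximal faces of $\Gamma$. Let $[m]$ be the vertex set of $\Gamma$, and take new vertices $1',\dots,m'$. Let $\Sigma$ be the pure complex with facets
\[
\widehat F=F\cup\{\ell':\ell\in[m]\setminus F\},\qquad F\in\Gamma^\circ.
\]
Each $\widehat F$ contains a new vertex, and the faces of $\Sigma$ inside $[m]$ are those of $\Gamma^\circ$. Hence $\F(\Gamma\cup\Sigma)=\F(\Gamma)\sqcup\F(\Sigma)$.

Order the facets $\widehat F$ by nondecreasing $|F|$, and let $A\subseteq\widehat F$. If there is $\ell\in F\setminus A$, then $A$ lies in the earlier facet $\widehat{F\setminus\{\ell\}}$. If $F\subseteq A$, then $A\subseteq\widehat G$ forces $F\subseteq G$, so $A$ lies in no earlier facet. Thus this order is a shelling of $\Sigma$. It extends to a shelling of $\Gamma\cup\Sigma$ by listing the facets of $\Gamma$ in any order, since each has its whole boundary in $\Sigma$. By $(ii)$, $\Gamma\cup\Sigma$ is a Betti splitting.
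\end{proof}

In Example \ref{lex} one summand is still componentwise linear. Both can fail to be, even for squarefree ideals.

\begin{ex}
Let $\Delta=\Delta_1\cup\Delta_2$, where
\[
\F(\Delta_1)=\{123,\ 456,\ 567,\ 14\},\qquad \F(\Delta_2)=\{234,\ 345,\ 678,\ 58\}.
\]
The order $123,234,345,456,567,678,14,58$ is a shelling of $\Delta$. For $s=1,2$ the complex $\Delta_s$ is connected, $\Delta_s^{[2]}$ is a disjoint union of two discs, and the edges in the link of any vertex form a path. So $\Delta_s$ satisfies \eqref{H}, and $\Delta=\Delta_1\cup\Delta_2$ is a Betti splitting. Neither part is sequentially Cohen--Macaulay, because $\Delta_s^{[2]}$ is disconnected.
\end{ex}

\section{Three general fat points of equal multiplicity}
Theorem \ref{formula} is also useful for sums that are not disjoint. Let $n\ge4$, $Y=(x_4,\dots,x_n)$ and
\[
I_{a,b,c}=\big((x_2,x_3)+Y\big)^a\cap\big((x_1,x_3)+Y\big)^b\cap\big((x_1,x_2)+Y\big)^c.
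\]
This is the ideal of three general fat points in $\mathbb P^{n-1}$. When the multiplicities are not all equal, \cite[Theorem 5.1]{Bol} gives a Betti splitting that lowers two of them. When they are equal, the same decomposition is not disjoint \cite[Example 5.4]{Bol}. The Betti numbers can be obtained by other methods \cite[Example 3.4]{FHL}. Our point here is only that the recursion continues, with an explicit correction.

\begin{corollary}
Let $a\ge1$ and let $K=((x_2x_3)+Y)^a$, the extension to $R$ of the ideal of two points of multiplicity $a$ in $\mathbb P^{n-2}$. Then
\begin{align*}
\beta_{i,j}(I_{a,a,a})={}&\beta_{i,j-1}(I_{a,a-1,a-1})+\beta_{i,j}(K)+\beta_{i-1,j-1}(K)\\
&-\beta_{i,j-1}(Y^a)-\beta_{i-1,j-1}(Y^a).
\end{align*}
\end{corollary}

\begin{proof}
Let $P=I_{a,a-1,a-1}$ and $J=x_1P=I_{a,a,a}\cap(x_1)$. The monomials of $I_{a,a,a}$ not divisible by $x_1$ generate $K$. So $I_{a,a,a}=J+K$ and $J\cap K=x_1K$. Ideals of at most $m+1$ general fat points in $\mathbb P^m$ are componentwise linear \cite[Theorem 4.6]{Fra}. With Lemma \ref{extend}, this shows that $J$ and $K$ are quasi-Koszul, so all $\kappa_{i,j}$ vanish.

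Since $x_1K\subseteq\M K$, we have $\M J\cap\M K=x_1(\M P\cap K)$. The ideal $K\subseteq P$ is generated by the monomials $(x_2x_3)^kw$, where $0\le k\le a$ and $w$ is a monomial of degree $a-k$ in $x_4,\dots,x_n$. For $k\ge1$ we have $x_2^{k-1}x_3^kw\in P$. Hence $K_{\ge a+1}\subseteq\M P$, whereas $\M P$ is zero in degrees at most $a$. Thus $\M J\cap\M K=x_1K_{\ge a+1}$. As $K\cp{a}=Y^a$ has a linear resolution, we obtain $\gamma_{i,j}=\beta_{i,j-1}(Y^a)$. Now apply Theorem \ref{formula}.
\end{proof}

\end{document}
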